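# Automatic debiasing beyond the product rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chernozhukov, Newey and Singh (CNS) prove that automatic debiased machine learning is efficient when $d+\xi/(2\xi+1)>1/2$. Here $\xi$ is the approximate sparsity index of the Riesz representer and $n^{-d}$ is the error of an arbitrary regression learner. We add one pass of multiplicative updates to their procedure. For every mean-square continuous linear functional, the new estimator is also efficient when $\xi>1/2$ and the regression learner is merely consistent. Its error exponent in general is $\min\{1/2,\ d+\xi\max(1/(2\xi+1),\,1-2d)\}$, and we prove that this exponent is minimax. A second estimator handles arbitrary finite libraries of bounded models, with no design condition and no knowledge of the nuisance errors.

## 1. Setting and previous results

We observe i.i.d. copies of $W$, which contains an outcome $Y$ and covariates $X$. Write $\langle f,g\rangle=E[f(X)g(X)]$, write $\|\cdot\|$ for the associated norm, and write $P_n$ for a sample average. The law may depend on $n$, but the constants $C,c$ do not.

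Let $\Gamma$ be a closed linear subspace of $L^2(P_X)$, and let $\gamma$ be the projection of $Y$ on $\Gamma$. Let $m(w,\cdot)$ be a known linear map. Its Riesz representer $\alpha\in\Gamma$ satisfies $E\,m(W,f)=\langle\alpha,f\rangle$ for all $f\in\Gamma$. The target and its efficient influence function are
$$\theta=E\,m(W,\gamma),\qquad \psi=m(W,\gamma)-\theta+\alpha(X)\{Y-\gamma(X)\}.$$
Our $\gamma,\alpha,\theta$ are the $\bar\gamma,\bar\alpha,\bar\theta$ of CNS [1], so misspecification is allowed. An estimator is *automatic* if it uses the functional only by evaluating $m$.

Theorem 3 of CNS gives asymptotic normality under the product-rate condition
$$d+\frac{\xi}{2\xi+1}>\frac12. \tag{1}$$
The strongest related results known to me are the following.

* If only $L^2$ error bounds for the two learners are available, the product rate is optimal [2, 3].
* Bradic, Chernozhukov, Newey and Zhu [4] take both nuisances approximately sparse, with indices $\xi_\alpha$ and $\xi_\gamma$. For a regression coefficient, root-$n$ estimation is possible exactly when $\max(\xi_\alpha,\xi_\gamma)>1/2$. For general functionals their estimator needs $\xi_\gamma>1/2$ or $\xi_\alpha\xi_\gamma>1/4$. This leaves uncovered their "Area C", where $\xi_\alpha>1/2$ and $\xi_\gamma$ is small.
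* Hirshberg and Wager [5] and Gu, Yin, Cai and Fan [6] beat the product rate for general functionals when the *regression* is the simple nuisance.
* Wang and Shah [7] exploit a sparse propensity score for the average treatment effect (ATE). Liu, Wang and Wang [8] adapt to either nuisance being sparse, for the ATE and some related parameters.
* For the partially linear coefficient, Gu [9] attains the remainder
$$a_\alpha a_\gamma+\min\{a_\alpha s_\gamma+s_\alpha^2,\ a_\gamma s_\alpha+s_\gamma^2\}, \tag{2}$$
where $a$ and $s$ denote the approximation and stochastic errors of two learner classes. The estimator is tuned with these errors and must be told which nuisance is easier. Gu extends the easy-regression case to general functionals and the easy-representer case to the ATE. Hu and Simchi-Levi [10] prove that (2) is minimax, and list other functionals and adaptation as open directions.

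What is missing is the case matching the assumptions of CNS: a general functional, a simple representer, and a poor black-box regression. The simple-representer constructions in [7, 8, 9] use a treatment residual with conditional mean zero. A general $m$ supplies no such residual. We instead construct nuisance estimates whose errors are nearly orthogonal to the test functions *in the population*.

## 2. Results

### 2.1 Sparse dictionaries

There are $N=3n$ observations. We assume the following.

**(A1)** $EY^2\le C$, $E[(Y-\gamma)^2\mid X]\le C$, $|\alpha|\le C$, and $E\,m(W,f)^2\le C\|f\|^2$ for $f\in\Gamma$.

**(A2)** The dictionary $b=(b_1,\dots,b_p)'$ has $b_j\in\Gamma$, $|b_j|\le1$ and $p\le n^C$. Put $\ell=\log(2pn)$ and $\lambda=\sqrt{\ell/n}$. The penalty is $r=\omega\lambda$, where $\omega\to\infty$ and $\omega=n^{o(1)}$.

**(A3)** $E\max_j m(W,b_j)^2\le C$, and $G=E\,bb'$ has bounded largest eigenvalue. With probability tending to one, $\hat G=P_nbb'$ satisfies $\delta'\hat G\delta\ge c\|\delta_J\|_2^2$ whenever $|J|\le c\lambda^{-2}$ and $\|\delta_{J^c}\|_1\le3\|\delta_J\|_1$.

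Call $f$ **$\xi$-sparse** if, for each integer $1\le s\le\lambda^{-2}$, some $\rho^s$ with at most $s$ nonzero entries satisfies $\|f-b'\rho^s\|\le Cs^{-\xi}$.

These are essentially the conditions of CNS, with two differences.

1. The last bound in (A1) replaces their Assumption 10. They assume it in their Corollary 4 and verify it for their Examples 1–3.
2. They require sparse approximation only for $s\lesssim\lambda^{-2/(2\xi+1)}$, while [4] requires it for all $s$. Part (a) below, which covers their regime (1), does not use the longer range.

**The estimator.** Split the data into three folds of size $n$. Define $\zeta(W,\phi)=m(W,\phi)$ for the target $f=\alpha$, and $\zeta(W,\phi)=Y\phi(X)$ for $f=\gamma$. In both cases $E\zeta(W,\phi)=\langle f,\phi\rangle$ for $\phi\in\Gamma$.

*Fold 1.* Fit pilots $\hat\alpha,\hat\gamma\in\Gamma$. The *Lasso pilot* for $f$ is the one in CNS. It is $b'\hat\rho$, where $\hat\rho$ minimizes $\rho'\hat G\rho-2\hat M'\rho+2r\|\rho\|_1$ and $\hat M=P_n\zeta(W,b)$.

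*Fold 2.* Calibrate each pilot $\hat f$ as follows. Let $\phi_1,\dots,\phi_{2p}$ list the functions $\pm b_j$, and set $w_{1j}=1/(2pn)$. For $t=1,\dots,n$ put
$$\pi_{tj}=\frac{w_{tj}}{1+\sum_kw_{tk}},\qquad h_t=\frac1{4\lambda}\sum_j\pi_{tj}\phi_j,$$
$$x_{tj}=\lambda\big[\zeta(W_t,\phi_j)-\phi_j(X_t)(\hat f+h_t)(X_t)\big],\qquad w_{t+1,j}=w_{tj}\,\frac{1+x_{tj}+x_{tj}^2/2}{1+\lambda r}.$$
Return $\tilde f=\hat f+n^{-1}\sum_th_t$. This takes $O(np)$ operations and introduces no new tuning parameter.

*Fold 3.* Compute the scores $m(W,\tilde\gamma)+\tilde\alpha(X)\{Y-\tilde\gamma(X)\}$.

Rotate the folds cyclically. Let $\hat\theta$ and $\hat V$ be the mean and variance of the $N$ scores. We call the procedure **efficient** if
$$\hat\theta-\theta=P_N\psi+o_p(n^{-1/2}),\qquad \hat V=P_N\psi^2+o_p(1).$$
For a fixed law this gives $\sqrt N(\hat\theta-\theta)\to_d\mathcal N(0,E\psi^2)$ and $\hat V\to_pE\psi^2$.

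**Theorem 1.** Assume (A1) and (A2).

**(a)** If both pilots are consistent and $\|\hat\alpha-\alpha\|\,\|\hat\gamma-\gamma\|=o_p(n^{-1/2})$, the procedure is efficient.

**(b)** Assume also (A3). Suppose one of $\alpha,\gamma$ is $\xi$-sparse and has the Lasso pilot. Suppose the other pilot has error $O_p(\epsilon_n)$, where $\epsilon_n=n^{-d+o(1)}\le1$ and $0\le d\le1/2$. Then
$$\hat\theta-\theta=O_p\big(n^{-1/2}+n^{-\nu+o(1)}\big),\qquad \nu=d+\xi\max\Big\{\frac1{2\xi+1},\,1-2d\Big\}.$$
If $\nu>1/2$ and $\epsilon_n\to0$, the procedure is efficient. The condition $\nu>1/2$ is equivalent to
$$\xi>\tfrac12\qquad\text{or}\qquad d+\frac{\xi}{2\xi+1}>\tfrac12 .$$

**(c)** Assume also (A3). If $\alpha$ is $\xi_\alpha$-sparse, $\gamma$ is $\xi_\gamma$-sparse, and both have Lasso pilots, the same rate holds with
$$\nu=\frac{\xi_\alpha+\xi_\gamma}{1+2\min(\xi_\alpha,\xi_\gamma)}.$$
The procedure is efficient whenever $\max(\xi_\alpha,\xi_\gamma)>1/2$. It does not need to know the indices or which is larger.

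For example, at $\xi=0.6$ CNS need $d>0.227$, while (b) needs only consistency. At $\xi=0.4$ and $d=0.1$, the product bound has exponent $0.322$, while (b) gives $0.42$. Part (c) closes Area C of [4] for all functionals satisfying (A1)–(A3). Consistency of $\hat V$ also no longer needs the summability condition in Assumption 7 of CNS.

**Theorem 2 (sharpness).** Consider the ATE, and fix the indices in Theorem 1(b) with $d>0$, or those in Theorem 1(c). There is a dictionary with $p=n^2+1$, and in case (b) a deterministic black-box pilot, such that every estimator has the following two properties.

1. Its error is not $o_p(n^{-1/2})$ along some sequence of laws satisfying the hypotheses.
2. If $\nu\le1/2$, its error is not $O_p(n^{-\nu})$ along some such sequence.

Thus $\min(\nu,1/2)$ is the minimax exponent, and root-$n$ estimation is possible if and only if $\nu>1/2$.

### 2.2 Arbitrary model libraries

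Now there are $n\ge5$ observations, and $\Gamma=L^2(P_X)$. Assume:

**(B)** $|Y|\le1$, $|\alpha|\le1$, $|m(w,f)|\le\sup|f|$, and $E\,m(W,f)^2\le\|f\|^2$.

Other fixed bounds reduce to these by rescaling $Y$ and $m$.

Let $\mathcal F$ be a finite set of functions with values in $[-1,1]$. Give it code lengths $L(h)\in[\log n,n]$ with $\sum_h\exp(-L(h))\le1$. For $f\in\{\alpha,\gamma\}$ define
$$\varepsilon_f^2=\min_{h\in\mathcal F}\Big\{\|f-h\|^2+\frac{L(h)}n\Big\},\qquad A_f(\delta)=\min\{\|f-h\|:h\in\mathcal F,\ L(h)\le n\delta^2\},$$
where $\min\emptyset=\infty$. Put
$$I_\alpha=\int_0^{\varepsilon_\gamma}\min\{\varepsilon_\alpha,A_\alpha(\delta)\}\,d\delta,\qquad I_\gamma=\int_0^{\varepsilon_\alpha}\min\{\varepsilon_\gamma,A_\gamma(\delta)\}\,d\delta .$$
The usual remainder $\varepsilon_\alpha\varepsilon_\gamma$ is the area of a rectangle. Each integral keeps only the part of that rectangle lying under an approximation curve.

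**Theorem 3.** There is an automatic estimator, depending only on $m$, $\mathcal F$, $L$ and the data, such that under (B)
$$E\,|\hat\theta-\theta-P_n\psi|\le C\Big\{\min(I_\alpha,I_\gamma)+\frac{\varepsilon_\alpha+\varepsilon_\gamma}{\sqrt n}\Big\},$$
with $C$ universal. It is efficient if $\varepsilon_\alpha+\varepsilon_\gamma\to0$ and $\min(I_\alpha,I_\gamma)=o(n^{-1/2})$.

Two consequences follow directly.

*Rate (2) holds for every functional satisfying (B), adaptively.* Let $\mathcal F$ be a union of at most $n$ finite classes $\mathcal F_j$ with $s_j^2=\log(n|\mathcal F_j|)/n\le1$. Put $L(h)=\min\{ns_j^2:h\in\mathcal F_j\}$. Pick any one class for $\alpha$ and any one for $\gamma$, with approximation errors $a_\alpha$ and $a_\gamma$. Then $\varepsilon_f\le a_f+s_f$, and $A_\alpha(\delta)\le a_\alpha$ for $\delta\ge s_\alpha$. Hence
$$I_\alpha\le(a_\alpha+s_\alpha)\min(s_\alpha,\varepsilon_\gamma)+a_\alpha(\varepsilon_\gamma-s_\alpha)_+\le a_\alpha(a_\gamma+s_\gamma)+s_\alpha^2 .$$
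By symmetry, $\min(I_\alpha,I_\gamma)$ is at most (2) for the best pair of classes.

*Condition (A3) can be dropped under (B).* Suppose the sparse approximants have coefficients bounded by $n^C$. Let $\mathcal F$ contain the clipped $s$-sparse combinations with coefficients in $n^{-2}\mathbb Z\cap[-n^C,n^C]$, with $L=C's\log n\le n$. A clipped black-box pilot can be added by two-fold cross-fitting. If $\alpha$ is $\xi$-sparse, then
$$I_\alpha\le C\int_0^{\varepsilon_\gamma}\min\{\lambda^{2\xi/(2\xi+1)},(\lambda/\delta)^{2\xi}\}\,d\delta+C/n,$$
and symmetrically for $\gamma$. Integrating gives the rates of Theorem 1(b) and (c).

### 2.3 Sources of the techniques

The calibration property is multiaccuracy [11], whose use for estimation under distribution shift appears in [12]. Obtaining such guarantees by online-to-batch conversion follows [13]. The update in Fold 2 combines exponentiated gradient [14] with Catoni's factor $1+x+x^2/2$ [15]. Theorem 3 uses defensive forecasting [16], a sequential one-step estimator [17], and Dudley's chaining. Theorem 2 uses the standard sparse-mixture method, as in [4].

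## 3. Proof of Theorem 1

For $a=\alpha-u$ and $g=\gamma-v$ in $\Gamma$, direct expansion gives
$$m(W,g)+a(X)\{Y-g(X)\}-\theta-\psi=\Xi-u(X)v(X), \tag{3}$$
where $\Xi=\alpha(X)v(X)-m(W,v)-u(X)\{Y-\gamma(X)\}$. Under (A1) or (B), $E\Xi=0$ and $E\Xi^2\le C(\|u\|^2+\|v\|^2)$.

### 3.1 The calibration lemma

**Lemma 4.** Fix a pilot $\hat f$. Put $u=f-\hat f$ and $\tilde u=f-\tilde f$, and let $\bar\beta$ be the coefficient vector of the correction, so that $\tilde f=\hat f+b'\bar\beta$. Let $\sigma^2=\max_jE\{\zeta(W,b_j)-b_j(X)f(X)\}^2$. Suppose $\ell\ge1$, $\lambda r\le1$ and $\omega\ge4+2\sigma^2+2\|u\|^2$. Then:

1. $E\|\tilde u\|^2\le2\|u\|^2+2/n$.
2. $E\max_j|\langle b_j,\tilde u\rangle|\le2r$.
3. $rE\|\bar\beta\|_1\le1/n+\|u-b'\beta\|^2+4r\|\beta\|_1$ for every $\beta\in\mathbb R^p$.

*Proof.* Let $E_t$ denote expectation given $W_1,\dots,W_{t-1}$, and put $e_t=u-h_t$. Then $\tilde u=n^{-1}\sum_te_t$, so $Q:=n^{-1}\sum_t\|e_t\|^2\ge\|\tilde u\|^2$. Since $|\phi_j|\le1$,
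$$E_tx_{tj}=\lambda\langle\phi_j,e_t\rangle,\qquad \tfrac12E_tx_{tj}^2\le\lambda^2(\sigma^2+\|e_t\|^2). \tag{4}$$

Put $\Phi_t=\log(1+\sum_jw_{tj})\ge0$ and $\mu_t=\sum_j\pi_{tj}<1$. Note that $\Phi_1\le1/n$, and that $h_t=b'\beta_t$ with $\|\beta_t\|_1\le\mu_t/(4\lambda)$. From $\log(1+z)\le z$,
$$(1+\lambda r)(\Phi_{t+1}-\Phi_t)\le\sum_j\pi_{tj}\big(x_{tj}+x_{tj}^2/2-\lambda r\big).$$
Take $E_t$, and use (4), $h_t=u-e_t$ and $\omega-\sigma^2\ge\omega/2$:
$$\begin{aligned}\frac{1+\lambda r}{\lambda^2}E_t(\Phi_{t+1}-\Phi_t)&\le4\langle h_t,e_t\rangle+\|e_t\|^2-\mu_t(\omega-\sigma^2)\\&\le4\langle u,e_t\rangle-3\|e_t\|^2-2r\|\beta_t\|_1 .\end{aligned}$$
Average over $t$ and use $n\lambda^2=\ell$:
$$E\Phi_{n+1}/\ell+3EQ+2rE\|\bar\beta\|_1\le4E\langle u,\tilde u\rangle+2/n. \tag{5}$$
Since $4\langle u,\tilde u\rangle\le2\|u\|^2+2Q$, we obtain
$$E\Phi_{n+1}/\ell+EQ\le2\|u\|^2+2/n. \tag{6}$$
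This proves claim 1.

For claim 2, note that $(1+x+x^2/2)(1-x+x^2/2)=1+x^4/4\ge1$. Therefore
$$E_t\big[(1+x_{tj}+x_{tj}^2/2)^{-1}\big]\le\exp\big(-E_tx_{tj}+\tfrac12E_tx_{tj}^2\big).$$
It follows that
$$M_j=\prod_{t=1}^n\frac{\exp(E_tx_{tj}-\frac12E_tx_{tj}^2)}{1+x_{tj}+x_{tj}^2/2}$$
has $EM_j\le1$. The update rule gives $\sum_t\log(1+x_{tj}+x_{tj}^2/2)\le\Phi_{n+1}+\ell+n\lambda r$. Together with (4), this yields, for every $j$,
$$n\lambda\langle\phi_j,\tilde u\rangle\le\ell(\sigma^2+Q)+\Phi_{n+1}+\ell+n\lambda r+\log\sum_kM_k .$$
By Jensen's inequality, $E\log\sum_kM_k\le\log(2p)\le\ell$. Maximize over $j$, take expectations, divide by $n\lambda=\ell/\lambda$, and use (6). The result is
$$E\max_j|\langle b_j,\tilde u\rangle|\le r+\lambda(4+\sigma^2+2\|u\|^2)\le2r .$$

For claim 3, insert the bound
$$4\langle u,\tilde u\rangle\le2\|u-b'\beta\|^2+2Q+4\|\beta\|_1\max_j|\langle b_j,\tilde u\rangle|$$
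into (5), and apply claim 2. ∎

### 3.2 The remainder

Define
$$K(u,\epsilon)=\frac1n+\min_\beta\big\{\epsilon\|u-b'\beta\|+\|u-b'\beta\|^2+r\|\beta\|_1\big\}.$$

**Lemma 5.** Assume (A1) and (A2), and fix one rotation of the folds. Suppose $u=\alpha-\hat\alpha$ and $v=\gamma-\hat\gamma$ have norms $O_p(1)$. Put $u_+=\|u\|+n^{-1/2}$, $v_+=\|v\|+n^{-1/2}$ and
$$R=\min\{u_+v_+,\ K(u,v_+),\ K(v,u_+)\}.$$
Let $D$ be the Fold 3 score minus $\theta+\psi$. Then
$$P_nD=O_p\big(R+(u_++v_+)/\sqrt n\big),\qquad P_nD^2=O_p\big(nR^2+u_+^2+v_+^2\big).$$

*Proof.* By (A1), $\sigma^2\le C$. So with probability tending to one, Lemma 4 applies to both pilots conditionally on Fold 1. We convert conditional expectations into $O_p$ bounds by Markov's inequality.

Let $\tilde u=\alpha-\tilde\alpha$ and $\tilde v=\gamma-\tilde\gamma$. By claim 1, $\|\tilde u\|=O_p(u_+)$ and $\|\tilde v\|=O_p(v_+)$. This handles the term $\Xi$ in (3).

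It remains to show $P_n(\tilde u\tilde v)=O_p(R)$ and $P_n(\tilde u\tilde v)^2=O_p(nR^2)$. We prove both bounds for each of the three entries of $R$, using $P_ny^2\le n(P_n|y|)^2$.

For the first entry, Cauchy–Schwarz gives $P_n|\tilde u\tilde v|=O_p(u_+v_+)$.

For the second, let $\beta$ attain $K=K(u,v_+)$. Write $\tilde u=z+b'\delta$, with $z=u-b'\beta$ and $\delta=\beta-\bar\beta$. Then $P_n|z\tilde v|=O_p(\|z\|v_+)=O_p(K)$. Claim 3 for $\alpha$ gives $r\|\delta\|_1=O_p(K)$. Claim 2 for $\gamma$, together with $|b'\delta|\le\|\delta\|_1$, gives
$$P_n[(b'\delta)\tilde v]=\langle b'\delta,\tilde v\rangle+O_p\big(\|\delta\|_1\|\tilde v\|/\sqrt n\big)=O_p(r\|\delta\|_1)=O_p(K).$$
Also $P_n[(b'\delta)\tilde v]^2\le\|\delta\|_1^2P_n\tilde v^2=O_p(K^2/r^2)=O_p(nK^2)$.

The third entry is symmetric. ∎

### 3.3 The Lasso pilot

**Lemma 6.** Assume (A1)–(A3). Let $f\in\{\alpha,\gamma\}$ be $\xi$-sparse, with Lasso pilot $\hat f$. Put $\tau=\lambda^{2\xi/(2\xi+1)}$. Then $\|f-\hat f\|=O_p(\omega\tau)$. For deterministic $\epsilon\in[\tau,1]$,
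$$K(f-\hat f,\epsilon)=O_p\big(\omega^2\log n\,(\tau^2+\lambda^{2\xi}\epsilon^{1-2\xi})\big).$$

*Proof.* The first claim follows the argument of [1, 4]. Let $s=\lceil\lambda^{-2/(2\xi+1)}\rceil$, so that $s^{-\xi}\asymp\lambda\sqrt s\asymp\tau$. Let $\rho^*$ minimize $\|f-b'\rho\|^2+2\lambda\|\rho-\rho^s\|_1$. The minimum value is at most $C\tau^2$.

By the first-order conditions, $z=E[b(f-b'\rho^*)]$ satisfies $\|z\|_\infty\le\lambda$, with $|z_j|=\lambda$ whenever $\rho_j^*\ne\rho_j^s$. Also $\|z\|_2^2\le\lambda_{\max}(G)\|f-b'\rho^*\|^2\le C\tau^2$. Hence $\rho^*$ has at most $k=\min(p,\lceil Cs\rceil)$ nonzero entries.

Nemirovski's inequality [18] states that i.i.d. vectors $S_i\in\mathbb R^p$ satisfy
$$E\|P_nS-ES\|_\infty^2\le C\log(2p)\,E\|S\|_\infty^2/n.$$
Apply it to $S=\zeta(W,b)-bb'\rho^*$, whose mean is $z$. It shows that $\|\hat M-\hat G\rho^*\|_\infty\le r/2$ with probability tending to one.

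On this event a Lasso minimizer exists. Comparing its objective with that of $\rho^*$ shows that $\Delta=\hat\rho-\rho^*$ satisfies
$$\Delta'\hat G\Delta+r\|\Delta_{J^c}\|_1\le3r\|\Delta_J\|_1,\qquad J=\operatorname{supp}\rho^*.$$
The inequality remains true when $J$ is replaced by the $k$ coordinates of $\Delta$ that are largest in absolute value. For that $J$, (A3) gives $\|\Delta_J\|_2\le Cr\sqrt k$, and hence $\|\Delta\|_1\le Crk$. Moreover $\|\Delta_{J^c}\|_2^2\le\|\Delta\|_1^2/k$. Thus $\|b'\Delta\|\le Cr\sqrt s$, which proves the first claim. We also obtain $\|\hat\rho-\rho^s\|_1\le Crs$.

For the second claim, take expectations in (A3). For large $n$, this gives $\|b'\delta\|^2\ge(c/2)\|\delta\|_2^2$ for every $\delta$ with at most $c\lambda^{-2}$ nonzero entries. Let $s_i=2^is$. Choose $I\ge0$ so that $s_I\asymp(\epsilon/\lambda)^2$ and $2s_I\le\min(c,1)\lambda^{-2}$. Then $I\le C\log n$, and for $1\le i\le I$,
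$$\|\rho^{s_i}-\rho^{s_{i-1}}\|_1\le\sqrt{2s_i}\,\|\rho^{s_i}-\rho^{s_{i-1}}\|_2\le Cs_i^{1/2-\xi}.$$
Take $\beta=\rho^{s_I}-\hat\rho$. Then $\|f-\hat f-b'\beta\|\le Cs_I^{-\xi}\le C\epsilon$, and
$$r\|\beta\|_1\le Cr^2s+Cr\log n\,\big(s^{1/2-\xi}+s_I^{1/2-\xi}\big).$$
To finish, use $\lambda^2s\asymp\lambda s^{1/2-\xi}\asymp\tau^2$ and $\lambda s_I^{1/2-\xi}\asymp\epsilon s_I^{-\xi}\asymp\lambda^{2\xi}\epsilon^{1-2\xi}$. ∎

### 3.4 Conclusion of the proof

By Lemma 5, $\hat\theta-\theta=O_p(n^{-1/2}+R)$, where $R$ is now the maximum over the three rotations. The procedure is efficient if both pilots are consistent and $R=o_p(n^{-1/2})$. This proves (a).

For (b), first let $d\ge\xi/(2\xi+1)$. Then $\nu=d+\xi/(2\xi+1)$, and the entry $u_+v_+$ of $R$ is $O_p(n^{-\nu+o(1)})$ by Lemma 6.

Now let $d<\xi/(2\xi+1)$. Then $\nu=d+\xi(1-2d)$, and $\epsilon_n\ge\tau$ for large $n$. The function $K$ is increasing in $\epsilon$ and satisfies $K(u,M\epsilon)\le MK(u,\epsilon)$ for $M\ge1$. So Lemma 6 gives
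$$R=O_p\big(n^{-2\xi/(2\xi+1)+o(1)}+n^{-\nu+o(1)}\big).$$
If $\xi\le1/2$, then $\tau^2=\lambda^{2\xi}\tau^{1-2\xi}\le\lambda^{2\xi}\epsilon_n^{1-2\xi}$, so the first term can be dropped. If $\xi>1/2$, the first term is $o(n^{-1/2})$. The stated form of the condition $\nu>1/2$ follows from
$$d+\xi(1-2d)-\tfrac12=(\xi-\tfrac12)(1-2d).$$

For (c), let $\xi_{\min}$ be the smaller index. Apply (b) with $\xi$ equal to the larger index and $d=\xi_{\min}/(2\xi_{\min}+1)$, as Lemma 6 permits. ∎

## 4. Proof of Theorem 2

Let $X=(T,Z)$, with $T,Y\in\{\pm1\}$ and $Z\in\{\pm1\}^{n^2}$. Take $\Gamma=L^2(P_X)$, $m(W,f)=f(1,Z)-f(-1,Z)$ and $b=(T,Z')'$. Let $P_0$ be the uniform law, under which $\alpha=2T$, $\gamma=0$ and $\theta=0$. The black-box pilot is $\hat\gamma=0$ or $\hat\alpha=2T$, as appropriate.

**Claim 1.** The law with density $1+TY/(3\sqrt n)$ with respect to $P_0$ has $\alpha=2T$, $\gamma=T/(3\sqrt n)$ and $\theta=2/(3\sqrt n)$. For $3n$ observations, its $\chi^2$ divergence from $P_0$ is at most $\exp(1/3)-1<1$. Le Cam's two-point method gives claim 1. Conditions (A1)–(A3) are checked below.

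**The alternatives for claim 2.** Since $\nu\le1/2$, every sparsity index involved is at most $1/2$. Put $n'=n/\sqrt{\log n}$. Choose an integer $k$, an amplitude $a$ for $\alpha$, and an amplitude $g$ for $\gamma$, as follows.

* In case (b), let $k=\lceil\max\{(n')^{1/(2\xi+1)},\,n'n^{-2d}\}\rceil$. The sparse nuisance has amplitude $k^{-\xi}$, and the other has amplitude $n^{-d}$.
* In case (c), let $k=\lceil(n')^{1/(2\xi_{\min}+1)}\rceil$, $a=k^{-\xi_\alpha}$ and $g=k^{-\xi_\gamma}$.

In both cases, for large $n$,
$$k\le n^{1-c},\qquad a,g\le\sqrt{k/n'},\qquad ag\,n^{\nu}\to\infty. \tag{7}$$

Take $k$ disjoint blocks of $n$ coordinates of $Z$. Let $J$ consist of one uniformly chosen coordinate from each block. Put
$$U_J=k^{-1/2}\sum_{j\in J}Z_j,\qquad H_J=U_J\,1\{|U_J|\le\log n\}.$$
Hoeffding's inequality and $EU_J^4\le3$ give $\|U_J-H_J\|\le n^{-2}$ for large $n$. Let $P_J$ have density $1+(aT+gY)H_J$ with respect to $P_0$. By (7), this density lies in $[1/2,3/2]$ for large $n$. Under $P_J$, the vector $Z$ is still uniform, and
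$$\alpha=\frac{2T}{1+aTH_J},\qquad\gamma=\frac{gH_J}{1+aTH_J},\qquad\theta=-2ag\,E\frac{H_J^2}{1-a^2H_J^2}.$$
In particular, $|\theta|\ge ag$ for large $n$.

**The hypotheses hold.** Under all these laws the propensity score lies in $[1/4,3/4]$, which gives (A1). Condition (A2) is immediate, and $|m(W,b_j)|\le2$. The only nonzero off-diagonal entries of $G$ are $aE[H_JZ_j]$. By Bessel's inequality, the eigenvalues of $G$ lie in $[1-a,1+a]$.

The vector $b$ is sub-Gaussian with a bounded constant, because its density with respect to the uniform law is bounded. For sub-Gaussian vectors with such a covariance, Rudelson and Zhou [19] prove the restricted eigenvalue bound of order $s$ with probability at least $1-2\exp(-cn)$, once $n\ge Cs\log p$. This gives (A3).

Expanding the denominators gives $\|\alpha-2T\|\le Ca$ and $\|\gamma\|\le Cg$, so the black-box pilot has the required accuracy. It also gives
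$$\|\alpha-2T+2aU_J\|\le C(a^2+n^{-2}),\qquad\|\gamma-gU_J\|\le C(ag+n^{-2}).$$
Consider a nuisance with amplitude $k^{-\xi}$. For $s\le k$, approximate it by $2T$ or by $0$, with error at most $Ck^{-\xi}\le Cs^{-\xi}$. For $k<s\le\lambda^{-2}\le n'$, use the last display. Since $\xi\le1/2$,
$$a\,k^{-\xi}\le(k/n')^{1/2}k^{-\xi}\le(n')^{-\xi}\le s^{-\xi}.$$
So this nuisance is $\xi$-sparse.

**The alternatives cannot be detected.** Let $\bar P$ be the average of $P_J^{\otimes3n}$, and let $J'$ be an independent copy of $J$. We have $E[H_JH_{J'}]\le|J\cap J'|/k+2n^{-2}$, and $|J\cap J'|$ is binomial with parameters $k$ and $1/n$. By (7),
$$\begin{aligned}1+\chi^2(\bar P,P_0^{\otimes3n})&=E_{J,J'}\big(1+(a^2+g^2)E[H_JH_{J'}]\big)^{3n}\\&\le(1+o(1))\,E_{J,J'}\exp\big(6\sqrt{\log n}\,|J\cap J'|\big)\\&\le(1+o(1))\exp\Big(\frac kn\exp(6\sqrt{\log n})\Big)\longrightarrow1 .\end{aligned}$$
The total variation distance therefore tends to zero. Every estimator then errs by at least $ag/2$ with probability at least $1/2-o(1)$, under $P_0$ or under some $P_J$. Claim 2 follows from (7). ∎

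## 5. Proof of Theorem 3

### 5.1 The estimator

At time $t$ we construct forecasts $a_t$ of $\alpha$ and $g_t$ of $\gamma$ from $W_1,\dots,W_{t-1}$. Write $[y]_B$ for $y$ clipped to $[-B,B]$.

Adjoin two symbols $\mathsf a,\mathsf g$ to $\mathcal F$, each with code length $\log n$. For $h$ in the enlarged list, let $h_t=h$ if $h\in\mathcal F$, and let $\mathsf a_t=a_t$ and $\mathsf g_t=g_t$. Let $\mathcal H=\{2^j/20:j\in\mathbb Z\}\cap[n^{-2},n^2]$. For each triple $i=(h,h',\eta)$ with $\eta\in\mathcal H$, define
$$\Lambda_i=L(h)+L(h'),\qquad q_i=\frac{\exp(-\Lambda_i)}{4|\mathcal H|},\qquad\phi_{ti}=[\eta(h_t-h'_t)]_{1/4}.$$
Then $\sum_iq_i\le1$ and $\log(1/q_i)\le C\Lambda_i$.

Start with weights $w^\alpha_{1i}=w^\gamma_{1i}=q_i$. For each $x$, choose $(a_t(x),g_t(x))\in[-1,1]^2$ to solve
$$a_t(x)=\Big[a_t(x)+\sum_iw^\alpha_{ti}\phi_{ti}(x)\Big]_1,\qquad g_t(x)=\Big[g_t(x)+\sum_iw^\gamma_{ti}\phi_{ti}(x)\Big]_1. \tag{8}$$
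The right sides are continuous in the two unknowns, so Brouwer's theorem gives a solution. Take the lexicographically smallest one. It is a semialgebraic, hence Borel, function of the weights and the values $(h(x))_{h\in\mathcal F}$.

After observing $W_t$, update both families by $w_{t+1,i}=w_{ti}(1+x_{ti})$, where
$$x^\alpha_{ti}=m(W_t,\phi_{ti})-\phi_{ti}(X_t)a_t(X_t),\qquad x^\gamma_{ti}=\phi_{ti}(X_t)\{Y_t-g_t(X_t)\}.$$
Let $\hat\theta$ and $\hat V$ be the mean and variance of the scores $m(W_t,g_t)+a_t(X_t)\{Y_t-g_t(X_t)\}$.

### 5.2 One inequality for all test functions

Fix either family, with error $e_t=\alpha-a_t$ or $e_t=\gamma-g_t$. By (B),
$$|x_{ti}|\le\tfrac12,\qquad E_tx_{ti}=\langle\phi_{ti},e_t\rangle,\qquad E_tx_{ti}^2\le4\|\phi_{ti}\|^2 .$$
By (8), $\sum_iw_{ti}\phi_{ti}(x)$ can be positive only where the forecast equals $1$, and negative only where it equals $-1$. Its product with $e_t(x)$ is therefore nonpositive. So $\sum_iw_{ti}$ is a nonnegative supermartingale, and $E\sum_iw_{n+1,i}\le1$.

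For $x\ge-1/2$ we have $(1+x)^{-1}\le1-x+2x^2$. Hence
$$M_i=\prod_t\frac{\exp(E_tx_{ti}-2E_tx_{ti}^2)}{1+x_{ti}}$$
has $EM_i\le1$. Define
$$U=\log\Big(3+\sum_i\big(w^\alpha_{n+1,i}+w^\gamma_{n+1,i}+q_iM_i^\alpha+q_iM_i^\gamma\big)\Big).$$
Then $U\ge1$ and $E\exp(U)\le7$. For both families and all $i$,
$$\sum_t(E_tx_{ti}-2E_tx_{ti}^2)=\log\frac{w_{n+1,i}M_i}{q_i}\le2\log\frac1{q_i}+2U\le CU\Lambda_i .$$

Let $D^2=n^{-1}\sum_t\|h_t-h'_t\|^2$. Since $|y-[y]_{1/4}|\le y^2$ and $|e_t|\le2$, we can remove the clipping:
$$\frac1n\sum_t\langle h_t-h_t',e_t\rangle\le10\eta D^2+\frac{CU\Lambda_i}{n\eta}. \tag{9}$$
This holds for all triples simultaneously. We use it in two ways.

First, take $\eta=1/20$, $h'=\mathsf g$ and $e_t=\gamma-g_t$, with $h$ attaining $\varepsilon_\gamma$. Use the identity
$$2\langle h-g_t,\gamma-g_t\rangle-\|h-g_t\|^2=\|\gamma-g_t\|^2-\|\gamma-h\|^2 .$$
Arguing likewise for $\alpha$, we obtain
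$$\frac1n\sum_t\|\gamma-g_t\|^2\le CU\varepsilon_\gamma^2,\qquad\frac1n\sum_t\|\alpha-a_t\|^2\le CU\varepsilon_\alpha^2. \tag{10}$$

Second, take $\eta\in\mathcal H$ within a factor of two of $\sqrt{\Lambda_i/n}/(D+1/n)$. This is possible because $D\le2$ and $2\le\Lambda_i\le2n$. Exchanging $h$ and $h'$ changes the sign in (9), so
$$\Big|\frac1n\sum_t\langle h_t-h_t',e_t\rangle\Big|\le CU\Big(D+\frac1n\Big)\sqrt{\frac{L(h)+L(h')}n}. \tag{11}$$

### 5.3 The bias

Let $B=n^{-1}\sum_t\langle\alpha-a_t,\gamma-g_t\rangle$. We show that $|B|\le CU^2I_\alpha$.

For $\delta\le\varepsilon_\alpha/2$, the definition of $\varepsilon_\alpha$ gives $A_\alpha(\delta)^2\ge\varepsilon_\alpha^2-\delta^2\ge3\varepsilon_\alpha^2/4$. Hence
$$I_\alpha\ge\tfrac14\,\varepsilon_\alpha\min(\varepsilon_\alpha,\varepsilon_\gamma). \tag{12}$$
If $\varepsilon_\gamma\le\varepsilon_\alpha$, the claim follows from (10), (12) and Cauchy–Schwarz.

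Otherwise, put $\delta_k=2^k\varepsilon_\alpha$, and let $k^*$ be the largest $k$ with $\delta_k\le\varepsilon_\gamma$. Let $f_k\in\mathcal F$ attain $A_k:=A_\alpha(\delta_k)$. The $A_k$ are nonincreasing, and $A_0\le\varepsilon_\alpha$. Decompose
$$\alpha-a_t=(f_0-a_t)+\sum_{k=1}^{k^*}(f_k-f_{k-1})+(\alpha-f_{k^*}).$$
Pair each term with $\gamma-g_t$ and average over $t$.

* By (10), and (11) with $(h,h')=(f_0,\mathsf a)$, the first term contributes at most $CU^2\varepsilon_\alpha^2$.
* By (11), the $k$th difference contributes at most $CU(A_{k-1}+1/n)\delta_k$.
* By (10), the last term contributes at most $CUA_{k^*}\varepsilon_\gamma\le CUA_{k^*}\delta_{k^*}$.

Since $\varepsilon_\gamma^2\le5$ and $\varepsilon_\alpha^2\ge1/n$, we have $\sum_{k\le k^*}\delta_k/n\le C\varepsilon_\alpha^2$. Therefore
$$|B|\le CU^2\Big(\varepsilon_\alpha^2+\sum_{k=1}^{k^*}\delta_kA_k\Big).$$
By monotonicity, $\delta_kA_k\le2\int_{\delta_{k-1}}^{\delta_k}\min\{\varepsilon_\alpha,A_\alpha(\delta)\}\,d\delta$. With (12), this gives $|B|\le CU^2I_\alpha$.

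Inequalities (10) and (11) are symmetric in the two nuisances, so also $|B|\le CU^2I_\gamma$. Since $E\exp(U)\le7$, we conclude that $E|B|\le C\min(I_\alpha,I_\gamma)$.

Finally, apply (3) at each time $t$. The score minus $\theta+\psi(W_t)$ has conditional mean $-\langle\alpha-a_t,\gamma-g_t\rangle$. By boundedness, its conditional second moment is at most $C(\|\alpha-a_t\|^2+\|\gamma-g_t\|^2)$. Orthogonality of martingale differences and (10) give
$$E(\hat\theta-\theta-P_n\psi+B)^2\le C(\varepsilon_\alpha^2+\varepsilon_\gamma^2)/n .$$
This proves the bound. The same second-moment estimate gives $\hat V=P_n\psi^2+o_p(1)$ when $\varepsilon_\alpha+\varepsilon_\gamma\to0$. ∎

## 6. Scope

The results concern linear functionals; the nonlinear extension in CNS is not treated. Below the root-$n$ threshold, Theorems 1 and 2 match up to $n^{o(1)}$ factors. The lower bound is proved for the ATE, and particular functionals can be easier. Theorem 3 measures complexity by code length rather than by the local Rademacher complexity used in [9, 10]. Its estimator enumerates the library, so it is not computationally efficient in general.

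## References

1. V. Chernozhukov, W. Newey, R. Singh. Automatic debiased machine learning of causal and structural effects. *Econometrica*, 2022. arXiv:1809.05224.
2. S. Balakrishnan, E. Kennedy, L. Wasserman. The fundamental limits of structure-agnostic functional estimation. Preprint, 2023.
3. J. Jin, V. Syrgkanis. Structure-agnostic optimality of doubly robust learning for treatment effect estimation. Preprint, 2024.
4. J. Bradic, V. Chernozhukov, W. Newey, Y. Zhu. Minimax semiparametric learning with approximate sparsity. arXiv:1912.12213, version of July 2025.
5. D. Hirshberg, S. Wager. Augmented minimax linear estimation. *Annals of Statistics*, 2021.
6. Y. Gu, Q. Yin, T. Cai, J. Fan. Optimally taming biases in black-box models for efficient semiparametric estimation. arXiv:2606.06368.
7. Y. Wang, R. Shah. Debiased inverse propensity score weighting for estimation of average treatment effects with high-dimensional confounders. *Annals of Statistics*, 2024.
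8. L. Liu, X. Wang, Y. Wang. Root-n consistent semiparametric learning with high-dimensional nuisance parameters under minimal sparsity. arXiv:2305.04174.
9. Y. Gu. Optimal use of a black-box learner in semiparametric estimation. arXiv:2607.21541.
10. H. Hu, D. Simchi-Levi. Sharp structure-agnostic minimax risk for partial linear models. arXiv:2609.07997.
11. Ú. Hébert-Johnson, M. Kim, O. Reingold, G. Rothblum. Multicalibration: calibration for the (computationally-identifiable) masses. *ICML*, 2018.
12. M. Kim, C. Kern, S. Goldwasser, F. Kreuter, O. Reingold. Universal adaptability: target-independent inference that competes with propensity scoring. *PNAS*, 2022.
13. V. Gupta, C. Jung, G. Noarov, M. Pai, A. Roth. Online multivalid learning: means, moments, and prediction intervals. arXiv:2101.01739.
14. J. Kivinen, M. Warmuth. Exponentiated gradient versus gradient descent for linear predictors. *Information and Computation*, 1997.
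15. O. Catoni. Challenging the empirical mean and empirical variance: a deviation study. *Annales de l'IHP, Probabilités et Statistiques*, 2012.
16. V. Vovk, A. Takemura, G. Shafer. Defensive forecasting. *AISTATS*, 2005.
17. A. Luedtke, M. van der Laan. Statistical inference for the mean outcome under a possibly non-unique optimal treatment strategy. *Annals of Statistics*, 2016.
18. L. Dümbgen, S. van de Geer, M. Veraar, J. Wellner. Nemirovski's inequalities revisited. *American Mathematical Monthly*, 2010.
19. M. Rudelson, S. Zhou. Reconstruction from anisotropic random measurements. *IEEE Transactions on Information Theory*, 2013.
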